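\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\dist}{\mathop{\mathrm{dist}}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Verbal width in hyperbolic groups]{A short proof of infinite verbal width in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Myasnikov and Nikolaev proved that a proper word has infinite width in every non-elementary hyperbolic group. We give a short proof that uses only textbook properties of hyperbolic groups. The width is bounded from below by an explicit quasimorphism whose values are step functions with coefficients in $\mathbb Z/d\mathbb Z$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Myasnikov and Nikolaev~\cite{MN} that non-elementary hyperbolic groups are {\em verbally parabolic}: all proper words have infinite width in them (Theorem~\ref{width}). Torsion is allowed, and all words are treated by the same argument.

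Let $w$ be an element of a free group and let $G$ be a group. We write $w[G]$ for the set of values of $w$ in $G$, and $w(G)$ for the {\em verbal subgroup} that they generate. For $g\in w(G)$, let $l_w(g)$ be the word length of $g$ with respect to $w[G]^{\pm1}$. The supremum of $l_w$ over $w(G)$ is the {\em width} of $w$ in $G$.

The basic method for showing that a width is infinite is due to Rhemtulla~\cite{Rhe}, who treated free products. One counts infinitely many kinds of patterns in normal forms, in such a way that in any product $gh$ all but boundedly many of the counts are additive. If $d$ divides the exponent sums of $w$, then on a value of $w$ all but boundedly many of the counts vanish modulo $d$.

The obstacle in a hyperbolic group is that the sides of a triangle cancel only approximately, while an error of $1$ destroys a count modulo $d$. The two earlier proofs known to us overcome this by making the cancellation exact. Myasnikov and Nikolaev~\cite{MN} use the canonical representatives of Rips--Sela and Dahmani--Guirardel~\cite{RS,DG}, along with an analysis of fellow traveling products of big powers. Bestvina, Bromberg and Fujiwara~\cite{BBF} take a hyperbolically embedded virtually free subgroup, provided by Dahmani, Guirardel and Osin~\cite{DGO}, and follow a family of Brooks quasimorphisms through the proof of the Hull--Osin extension theorem~\cite{HO}. Their result covers all acylindrically hyperbolic groups, a generality that we do not claim.

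Our proof needs none of these tools, because it does not make the cancellation exact. We fix an element $a$ of infinite order and measure the ``$a$-syllables'' of a geodesic by real numbers. This is done so that the errors in a triangle decay exponentially away from its center, and hence have bounded sum. A syllable of length $s$ is then recorded as the indicator function of the interval $[s-1,s)$, with coefficients modulo $d$. A small error in $s$ changes this function only on a set of small measure. Thus Rhemtulla's finite set of exceptions becomes a set of bounded measure, which serves equally well.

Besides Rhemtulla's method, we borrow the following ideas. Summing a bounded odd function of the syllable lengths is Rolli's construction of quasimorphisms on free groups~\cite{Rol}. Cosets play the role of syllables in~\cite{HO}. Continuous weights with exponentially decaying errors appear in Mineyev's bicombing~\cite{Min} and, in a form closer to ours, in Hamenst\"adt's quasimorphisms built from H\"older functions~\cite{Ham}. What appears to be new is the use of such weights to count modulo $d$. We also use the case $d=2$ to find an element of non-dihedral type in $w(G)$. The existence of such elements is known~\cite{Ol}, but we do not have to quote it.

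\section{Preliminaries}

\subsection{Verbal sets and subgroups}
As in~\cite{MN}, a word $w$ is {\em proper} if $w[G]\ne 1$ for some group $G$ and $w[H]\neq H$ for some group $H$. A proper word is non-trivial. Moreover, the exponent sums $e_i$ of its variables have a common divisor $d\ge 2$ (if they all vanish, take $d=2$). Indeed, otherwise $\sum k_ie_i=1$ for some integers $k_i$, and $w(h^{k_1},h^{k_2},\ldots)=h$ for every element $h$ of every group.

A group is {\em elementary} if it is virtually cyclic. Our goal is the following.

\begin{theorem}[\cite{MN}]\label{width}
If $G$ is a non-elementary hyperbolic group and $w$ is a proper word, then $l_w$ is unbounded on $w(G)$.
\end{theorem}

\subsection{Hyperbolic geometry}
From now on $G$ is a non-elementary hyperbolic group, with the word metric $|x-y|=|x^{-1}y|$ of a finite generating set. By $[x,y]$ we denote the vertex set of a geodesic from $x$ to $y$, and by
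\[
(x\cdot y)_v=\tfrac12\bigl(|x-v|+|y-v|-|x-y|\bigr)
\]
the Gromov product. The five standard facts below are all that we quote; see \cite[Chapters III.H.1 and III.$\Gamma$.3]{BH}, \cite[Chapters 2 and 8]{GH} and \cite[Section~1]{Ol}. In the first three, $\delta\ge1$ is a constant and $x,y,z,v\in G$ are arbitrary.
\begin{enumerate}
\item[(H1)] $(x\cdot z)_v\ge\min\{(x\cdot y)_v,(y\cdot z)_v\}-\delta$.
\item[(H2)] $(x\cdot y)_v\le \dist(v,[x,y])\le (x\cdot y)_v+\delta$.
\item[(H3)] There is $m\in G$ such that $(x\cdot y)_m,\ (y\cdot z)_m,\ (z\cdot x)_m\le\delta$.
\item[(H4)] $G$ has a non-abelian free subgroup, and has only finitely many conjugacy classes of elements of finite order.
\item[(H5)] Let $a\in G$ have infinite order. Then the Hausdorff distance between $[a^i,a^j]$ and $\{a^i,a^{i+1},\ldots,a^j\}$ is bounded independently of $i\le j$, and $\langle a\rangle$ has finite index in the subgroup
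\[
E(a)=\{g\in G\mid g^{-1}a^ig\in\langle a\rangle\text{ for some }i\neq0\}.
\]
\end{enumerate}

The next lemma is the usual construction of a visual metric. Since it is normally stated for the boundary, we include its short proof in the Appendix.

\begin{lemma}\label{le:visual}
There are $\lambda\in(0,1)$ and a symmetric function $\rho$ on $G\times G$ that satisfies the triangle inequality and the bounds
$\frac12\lambda^{(x\cdot y)_1}\le\rho(x,y)\le\lambda^{(x\cdot y)_1}$.
\end{lemma}

\subsection{Elementary subgroups}
Until the end of Section~\ref{se:count} we fix an element $a\in G$ of infinite order, and put $E=E(a)$ and $\nu=[E:\langle a\rangle]$. Constants may depend on $G$ and $a$. The letter $Y$ always denotes a left coset of $E$. There are infinitely many such cosets, since $G$ is non-elementary.

By (H2) and (H5), the difference $\dist(m,\langle a\rangle)-(a^i\cdot a^j)_m$ is bounded above. As $E$ lies in a bounded neighborhood of $\langle a\rangle$, there is a constant $Q$ such that
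\begin{equation}\label{eq:qc}
\dist(m,Y)\le (u\cdot v)_m+Q\qquad\text{for all $Y$, all $u,v\in Y$ and all $m\in G$.}
\end{equation}

Choose $p\ge1$ so that $\langle a^p\rangle$ is normal in $E$, and define a homomorphism $\varepsilon:E\to\{\pm1\}$ by $ta^pt^{-1}=a^{\varepsilon(t)p}$. We say that $a$ is of {\em dihedral type} if $\varepsilon$ is non-trivial.

\begin{lemma}\label{le:dihedral}
If $a$ is of dihedral type, then it is a product of two elements of finite order.
\end{lemma}
\begin{proof}
An element $t\in E$ of infinite order has a non-trivial power in $\langle a^p\rangle$ and commutes with it, so $\varepsilon(t)=1$. Hence if $\varepsilon(t)=-1$, both factors in $a=t\cdot(t^{-1}a)$ have finite order.
\end{proof}

Choose a representative $g_Y$ of each coset $Y$, with $g_E=1$, and extend $\varepsilon$ to $G$ by $\varepsilon(g_Yt)=\varepsilon(t)$ for $t\in E$. Then $\varepsilon(vt)=\varepsilon(v)\varepsilon(t)$ for all $v\in G$, $t\in E$.

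\section{Syllables of real length}

By (H2) and (H5), the product $(a^i\cdot a^j)_1$ tends to infinity as $i,j\to+\infty$ or $i,j\to-\infty$, and is bounded for $i\le0\le j$. So by Lemma~\ref{le:visual} the limit $f(x)=\lim_{n\to+\infty}\rho(x,a^{-n})$ exists, and
\begin{equation}\label{eq:f}
|f(x)-f(y)|\le\lambda^{(x\cdot y)_1},\qquad \lim_{n\to-\infty}f(a^n)=0,\qquad \lim_{n\to+\infty}f(a^n)=\tau
\end{equation}
for some $\tau>0$. Let $\theta:\mathbb R\to[-1,1]$ be the continuous odd function that is $0$ on $[0,\tau/3]$, is $1$ on $[2\tau/3,\infty)$, and is linear in between. It is $L$-Lipschitz, where $L=3/\tau$. Define the {\em weight} of the pair $(x,y)$ at $v\in G$ by
\[
\beta_v(x,y)=\theta\bigl(f(v^{-1}y)-f(v^{-1}x)\bigr).
\]
It is antisymmetric in $x,y$, and \eqref{eq:f} gives
\begin{equation}\label{eq:lip}
|\beta_v(x,y)+\beta_v(z,x)|+|\beta_v(y,z)|\le 2L\lambda^{(y\cdot z)_v}.
\end{equation}
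If $\beta_v(x,y)\ne0$, then $\lambda^{(x\cdot y)_v}>\tau/3$. Thus by (H2) there is a constant $R$ with
\begin{equation}\label{eq:support}
\beta_v(x,y)=0\quad\text{whenever}\quad\dist(v,[x,y])>R.
\end{equation}
In particular, only finitely many weights of a given pair are non-zero. Put
\[
c_Y(x,y)=\sum_{v\in Y}\varepsilon(v)\beta_v(x,y).
\]
This is our substitute for the length of a syllable: it measures how far, and in which direction, $[x,y]$ travels along $Y$. For $g\in G$ we have $\beta_{gv}(gx,gy)=\beta_v(x,y)$, and the ratio $\varepsilon(gv)/\varepsilon(v)$ is the same for all $v\in Y$. Therefore
\begin{equation}\label{eq:equiv}
c_Y(y,x)=-c_Y(x,y),\qquad c_{gY}(gx,gy)=\pm c_Y(x,y),
\end{equation}
where the last sign is always $+$ if $a$ is not of dihedral type.

\begin{lemma}\label{le:powers}
The numbers $c_E(1,a^n)-\nu n$ and $c_Y(1,a^n)$, where $n\ge0$ and $Y\ne E$, are uniformly bounded.
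\end{lemma}
\begin{proof}
Write the elements of $E$ as $a^it$, where $i\in\mathbb Z$ and $t$ runs over $\nu$ coset representatives. The term of $c_E(1,a^n)$ at $a^it$ is
\[
\varepsilon(t)\,\theta\bigl(f(t^{-1}a^{n-i})-f(t^{-1}a^{-i})\bigr).
\]
The distance from $t^{-1}a^j$ to $a^{\varepsilon(t)j}$ is $p$-periodic in $j$, hence bounded. So by~\eqref{eq:f}, $f(t^{-1}a^j)$ tends to $\tau$ as $\varepsilon(t)j\to+\infty$, and to $0$ as $\varepsilon(t)j\to-\infty$. Consequently, once $|i|$ and $|n-i|$ exceed a constant, the term equals $1$ if $0\le i<n$, and $0$ otherwise. There are boundedly many other terms, which proves the first assertion.

Let $Y\neq E$. By \eqref{eq:support} and (H5), every $v$ with $\beta_v(1,a^n)\ne0$ has the form $a^iu$, with $u$ in a fixed finite ball. Each $u$ accounts for at most one element of $Y$. Indeed, if $a^iu,a^ju\in Y$ and $i\ne j$, then $u^{-1}a^{j-i}u$ lies in $E$, so it has a non-trivial power in $\langle a\rangle$. This gives $u\in E$ and $Y=E$, a contradiction. Hence $|c_Y(1,a^n)|$ is at most the size of the ball.
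\end{proof}

The following lemma says that the syllables of a triangle cancel in pairs, up to a bounded total error and a bounded number of exceptions.

\begin{lemma}\label{le:tripod}
There is a constant $C$ such that for any $x,y,z\in G$ one can find numbers $r_Y\ge0$ with $\sum_Yr_Y\le C$ and
\begin{enumerate}
\item[(a)] $|c_Y(x,y)+c_Y(y,z)+c_Y(z,x)|\le r_Y$ for all $Y$;
\item[(b)] $\min\{|c_Y(x,y)|,|c_Y(y,z)|,|c_Y(z,x)|\}\le r_Y$ for all but at most $C$ cosets~$Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ as in (H3), and let $V\subset G$ be the closed $R$-neighborhood of $[x,y]\cup[y,z]\cup[z,x]$. Put $r(v)=2L\lambda^{|v-m|-6\delta}$ for $v\in V$, and $r(v)=0$ otherwise. Let $r_Y=\sum_{v\in Y}r(v)$. A geodesic has at most $2(j+R)+1$ vertices within distance $j+R$ of $m$. So the number of $v\in V$ with $|v-m|=j$ is at most a constant times $j+1$. Since $\sum_j(j+1)\lambda^j<\infty$, the sum $\sum_Yr_Y$ is bounded independently of $x,y,z$.

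Say that $v\in G$ {\em faces} $x$ if $(v\cdot y)_m\le 3\delta$ and $(v\cdot z)_m\le3\delta$, and similarly for the other two vertices. If $v$ faces $x$, then
\[
(y\cdot z)_v=|v-m|-(v\cdot y)_m-(v\cdot z)_m+(y\cdot z)_m\ge|v-m|-6\delta,
\]
so \eqref{eq:lip} and \eqref{eq:support} yield
\begin{equation}\label{eq:faces}
|\beta_v(x,y)+\beta_v(z,x)|+|\beta_v(y,z)|\le r(v).
\end{equation}

Let $u\in G$. By (H1) and (H3), at most one of $(u\cdot x)_m$, $(u\cdot y)_m$, $(u\cdot z)_m$ exceeds $2\delta$. Thus every element faces some vertex. Summing \eqref{eq:faces} or its cyclic variants over $v\in Y$, we obtain (a).

Only boundedly many cosets meet the ball of radius $Q+3\delta$ about $m$. Let $Y$ be any other coset and fix $u\in Y$; say $(u\cdot y)_m,(u\cdot z)_m\le2\delta$. For each $v\in Y$ we have $(u\cdot v)_m>3\delta$ by \eqref{eq:qc}, so (H1) forces $(v\cdot y)_m,(v\cdot z)_m\le3\delta$. Hence all elements of $Y$ face $x$, and \eqref{eq:faces} gives $|c_Y(y,z)|\le r_Y$. This proves~(b).
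\end{proof}

\section{Counting syllables}\label{se:count}

Fix an integer $d\ge2$. In this section we assume that
\begin{equation}\label{eq:assume}
\text{$d=2$, or $a$ is not of dihedral type.}
\end{equation}
Let $A$ be the additive group of step functions $[0,\infty)\to\mathbb Z/d\mathbb Z$ with bounded support. For $\varphi\in A$, let $\|\varphi\|$ be the Lebesgue measure of the set where $\varphi\neq0$. Then $\|-\varphi\|=\|\varphi\|$ and $\|\varphi+\psi\|\le\|\varphi\|+\|\psi\|$. For $s\ge0$, let $\chi(s)\in A$ be the indicator function of $[s-1,s)\cap[0,\infty)$, and put $\chi(-s)=-\chi(s)$. For all real $s,s'$ we have
\begin{equation}\label{eq:chi}
\|\chi(s)\|=\min\{1,|s|\},\qquad \|\chi(s)+\chi(s')\|\le2|s+s'|.
\end{equation}
Define $\Phi=\Phi_{a,d}:G\to A$ by the finite sum
\[
\Phi(g)=\sum_Y\chi\bigl(c_Y(1,g)\bigr).
\]

\begin{prop}\label{pr:qm}
There is a constant $D$ such that for all $g,h\in G$,
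\[
\Phi(g^{-1})=-\Phi(g)\quad\text{and}\quad\|\Phi(g)+\Phi(h)-\Phi(gh)\|\le D.
\]
\end{prop}
\begin{proof}
If $d=2$, then $\chi(-s)=\chi(s)$. So in either case of \eqref{eq:assume}, it follows from \eqref{eq:equiv} that
\[
\Phi(x^{-1}y)=\sum_Y\chi\bigl(c_Y(x,y)\bigr).
\]
Interchanging $x$ and $y$ gives the first assertion. By \eqref{eq:chi}, any real numbers $s_1,s_2,s_3$ satisfy
\[
\|\chi(s_1)+\chi(s_2)+\chi(s_3)\|\le 2|s_1+s_2+s_3|+3\min_i|s_i|.
\]
Apply Lemma~\ref{le:tripod} to $(x,y,z)=(1,g,gh)$. The contribution of $Y$ to $\Phi(g)+\Phi(h)-\Phi(gh)$ has norm at most $5r_Y$ if (b) holds for $Y$, and at most $3$ otherwise. So $D=8C$ works.
\end{proof}

\begin{prop}\label{pr:unbounded}
The function $\|\Phi\|$ is unbounded on the normal closure of~$a$.
\end{prop}
\begin{proof}
Given $k\ge1$, fix a set $B$ of $k$ elements from distinct cosets of $E$. Let $n\ge1$. Starting from $g_0=1$, define
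\[
g_i=g_{i-1}\,b_i\,a^{in}\,b_i^{-1}\qquad(i=1,\ldots,k),
\]
where $b_i\in B$ is chosen so that $Y_i=g_{i-1}b_iE$ differs from $Y_1,\ldots,Y_{i-1}$. This is possible because the $k$ cosets $g_{i-1}bE$, $b\in B$, are distinct.

We thus pass from $1$ to $g_k$ in $3k$ steps, each of them a right multiplication by $b_i$, $a^{in}$ or $b_i^{-1}$. By Lemma~\ref{le:tripod}(a), $c_Y(1,g_k)$ is within $3kC$ of the sum of the values of $c_Y$ on these steps. By \eqref{eq:support}, the values on the steps $b_i^{\pm1}$ are bounded in terms of $B$. By \eqref{eq:equiv} and Lemma~\ref{le:powers}, the value on the step $a^{in}$ is within a constant of $\pm\nu in$ if $Y=Y_i$, and of $0$ otherwise. So there is a number $M$, independent of $n$, such that
\[
\bigl|\,|c_{Y_i}(1,g_k)|-\nu in\,\bigr|\le M\quad(i=1,\ldots,k),
\]
and $|c_Y(1,g_k)|\le M$ for all other $Y$.

Take $n>2M+1$. Then the terms of $\Phi(g_k)$ that come from $Y_1,\ldots,Y_k$ are, up to sign, the indicator functions of $k$ disjoint unit intervals in $(M,\infty)$. All other terms vanish on $(M,\infty)$. Hence $\|\Phi(g_k)\|\ge k$.
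\end{proof}

\section{Proof of Theorem~\ref{width}}

Since $w$ is non-trivial, it takes a non-trivial value $a_0$ in a non-abelian free subgroup of $G$. So the normal subgroup $w(G)$ contains an element $a_0$ of infinite order. Put $\Phi_0=\Phi_{a_0,2}$. By Proposition~\ref{pr:qm},
\[
\|\Phi_0(hgh^{-1})\|\le\|\Phi_0(g)\|+2D\qquad(g,h\in G).
\]
In view of (H4), $\|\Phi_0\|$ is bounded on the elements of finite order, and therefore on products of two such elements. By Proposition~\ref{pr:unbounded} it is unbounded on $w(G)$, so some $a\in w(G)$ is not such a product. Then $a$ has infinite order and, by Lemma~\ref{le:dihedral}, is not of dihedral type.

Now let $d\ge2$ divide all exponent sums of $w$. Put $\Phi=\Phi_{a,d}$, and let $D$ be its constant from Proposition~\ref{pr:qm}. An element $g\in w(G)$ is a value $u(h_1,h_2,\ldots)$ of a word $u$ of length $|w|\,l_w(g)$ whose exponent sums $e_1,e_2,\ldots$ are all divisible by $d$. Then $\sum_ie_i\Phi(h_i)=0$ in $A$, and Proposition~\ref{pr:qm} gives
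\[
\|\Phi(g)\|=\Bigl\|\Phi(g)-\sum_ie_i\Phi(h_i)\Bigr\|\le D\,|w|\,l_w(g).
\]
The left-hand side is unbounded on $w(G)$ by Proposition~\ref{pr:unbounded}. Hence so is $l_w$, and Theorem~\ref{width} is proved.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:visual}]
We use Frink's chain construction (compare \cite[Chapter~7]{GH}). Put $\lambda=2^{-1/(2\delta)}$ and $q(x,y)=\lambda^{(x\cdot y)_1}$. Let $\rho(x,y)$ be the infimum of the sums $S=\sum_{i=1}^nq(x_{i-1},x_i)$ over all chains $x=x_0,\ldots,x_n=y$ with $n\ge1$. Symmetry, the triangle inequality and $\rho\le q$ are clear. It remains to show that $q(x,y)\le2S$, which we do by induction on $n$.

Choose a link $(x_j,x_{j+1})$ such that the parts of the chain before and after it each have sum at most $S/2$. By induction, each of these parts, if non-empty, can be replaced by a single link on which $q\le S$. This leaves a chain of at most three links, with $q\le S$ on each. Applying (H1) at most twice, we get $q(x,y)\le\lambda^{-2\delta}S=2S$.
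\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M.~Bestvina, K.~Bromberg, K.~Fujiwara, {\em The verbal width of acylindrically hyperbolic groups}, Algebr. Geom. Topol. 19 (2019), 477--489.

\bibitem{BH} M.~Bridson, A.~Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DG} F.~Dahmani, V.~Guirardel, {\em Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}, J. Topol. 3 (2010), 343--404.

\bibitem{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{GH} \'E.~Ghys, P.~de la Harpe (eds.), {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{Ham} U.~Hamenst\"adt, {\em Bounded cohomology and isometry groups of hyperbolic spaces}, J. Eur. Math. Soc. 10 (2008), 315--349.

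\bibitem{HO} M.~Hull, D.~Osin, {\em Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013), 2635--2665.

\bibitem{Min} I.~Mineyev, {\em Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001), 807--839.

\bibitem{MN} A.~Myasnikov, A.~Nikolaev, {\em Verbal subgroups of hyperbolic groups have infinite width}, J. Lond. Math. Soc. (2) 90 (2014), 573--591; arXiv:1107.3719.

\bibitem{Ol} A.~Yu.~Ol'shanskii, {\em On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem{Rhe} A.~H.~Rhemtulla, {\em A problem of bounded expressibility in free products}, Proc. Cambridge Philos. Soc. 64 (1968), 573--584.

\bibitem{RS} E.~Rips, Z.~Sela, {\em Canonical representatives and equations in hyperbolic groups}, Invent. Math. 120 (1995), 489--512.

\bibitem{Rol} P.~Rolli, {\em Quasi-morphisms on free groups}, arXiv:0911.4234.

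\end{thebibliography}

\end{document}
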